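\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Lin's theorem with one non-normal matrix]
{Choi's obstruction and Lin's theorem\\ with one non-normal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
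Choi used the signature of a block matrix to show that a self-adjoint matrix and
an arbitrary matrix can almost commute while being far from every commuting pair.
We prove the converse: if all of Choi's block matrices are close to having
signature zero, then the pair is close in operator norm to a commuting pair,
uniformly in the dimension. Nothing is assumed about the normality or the
spectrum of the second matrix. The signature condition exactly characterizes
approximation through bounded local similarities, and for band matrices it is
necessary and sufficient for closeness to a commuting pair. As an application,
an almost commuting pair made of a real symmetric matrix and a complex symmetric
matrix is always close to a commuting pair.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $H,B\in\M_n(\C)$, with $H$ self-adjoint. For $t\in\R$ and $\lambda\in\C$ put
\[
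L_{t,\lambda}(H,B)=\mat{H-t}{(B-\lambda)^*}{B-\lambda}{t-H}.
\]
Define $\omega(H,B)$ to be the least $w\ge0$ such that every one of these
matrices has at most $n$ eigenvalues above $w$ and at most $n$ eigenvalues below
$-w$. Thus $\omega$ measures how far they are from having signature zero. All
norms in this paper are operator norms.

Lin's theorem \cite{Lin,FR} says that two almost commuting self-adjoint
contractions are close to commuting self-adjoint matrices, independently of the
dimension. Davidson \cite{Dav} and Choi \cite{Choi} had already shown that it is
not enough for one of the two to be self-adjoint. Choi's argument uses the
signature of the block matrix above, and it excludes all commuting approximants,
self-adjoint or not. That matrix is now called a spectral localizer \cite{Lor15},
and its signature is used to detect the non-Hermitian skin effect \cite{LF}.

Much of the later work asks when obstructions of this kind are the only ones.
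Loring \cite{Lor98} proved that the signature is the only obstruction when $B$ is
almost normal and $H^2+B^*B$ is close to $1$. Other two-dimensional spectra are
treated in \cite{ELP,GL,ES}, and estimates are given in \cite{KS,Her}. Loring and
S{\o}rensen \cite{LS} proved the real and self-dual forms of Lin's theorem.
Boersema, Loring and Ruiz \cite{BLR}, whose paper is our starting point,
determined which spheres carry a $K$-theoretic obstruction over the reals and the
quaternions. In particular, the obstruction on the two-sphere disappears for real
symmetric matrices. All of these results concern normal or almost normal
matrices, so that the $C^*$-algebra generated in the limit is commutative. For an
arbitrary $B$ that algebra need not even be exact, and we know of no earlier
converse to Choi's theorem in this generality.

In this paper we prove such a converse (Theorem~\ref{main}). For every
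$\varepsilon>0$ there is a $\delta>0$, independent of $n$, such that whenever
contractions $H=H^*$ and $B$ satisfy
\[
\|[H,B]\|\le\delta\qquad\text{and}\qquad\omega(H,B)\le\delta ,
\]
there are matrices $A'$ and $B'$ with
\[
[A',B']=0,\qquad \|A'-H\|\le\varepsilon,\qquad\|B'-B\|\le\varepsilon .
\]
In fact, $\omega$ is small exactly when a small perturbation of $B$ can be made
to commute with a self-adjoint matrix near $H$, by means of a bounded similarity
that almost commutes with $H$ (Theorem~\ref{char}). For band matrices, smallness
of $\omega$ is also necessary for the existence of any commuting approximants
(Corollary~\ref{band}).

The proof has three steps. In Section~2 we turn the signature condition into
polar decompositions that commute with $H$. In Section~3 we use these to
diagonalize a perturbation of $B\oplus N$, where $N$ is normal and its
multiplicities are controlled by the approximate eigenspaces of $B$. In Section~4
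we remove $N$. Only the part of $N$ lying over a short interval of the spectrum
of $H$ is needed, and for a well chosen interval this part can be found inside
$B$, over other intervals nearby. Auxiliary summands, and the reduction to
cutting the spectrum of $H$, go back to Davidson \cite{Dav}. Our other model is
the theorem of Apostol, Foia\c{s} and Voiculescu \cite{AFV} that the index is the
only obstruction to quasitriangularity, whose proof also finds normal pieces
among approximate eigenvectors. Apart from standard facts, the only result we use
is Lin's theorem.

Section~5 contains the main theorems. In Section~6 we show that symmetric and
self-dual pairs have no obstruction. Section~7 marks two limits of the results:
$A'$ cannot in general be chosen self-adjoint, and without a bound on the
bandwidth a pair can be close to a commuting pair although $\omega$ is not small.
So for unrestricted matrices we characterize only the stronger kind of
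approximation.

We now fix notation. Let $\cU$ be a free ultrafilter on $\mathbb N$, and let
$\cQ=\prod_{\cU}\M_{m(n)}(\C)$ be a $C^*$-ultraproduct of matrix algebras. Every
element of $\cQ$ has a polar decomposition with a unitary factor. Comparing ranks
shows that of any two projections in $\cQ$, one is equivalent to a subprojection
of the other. Let $h\in\cQ$ be a self-adjoint contraction, and let $\cC$ be its
commutant in $\cQ$. If $e$ is a projection in a matrix algebra over $\cC$, then
the corner cut out by $e$ is again an ultraproduct of matrix algebras. All that we
say about $(\cQ,h,\cC)$ therefore applies to this corner and to the compression
of $h\oplus\dots\oplus h$.

An element $x\in\cQ$ is \emph{supported in} a closed set $F\subseteq\R$ if
$f(h)x=xf(h)=0$ for every continuous $f$ vanishing on $F$. If $x$ and $y$ are
supported in disjoint sets, then $xy=x^*y=xy^*=0$. Hence the norm of a sum of
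elements with disjoint supports is the largest of their norms.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $a\in\cC$ be self-adjoint, and partition $\R$ into finitely many
intervals $J_k$. There are projections $q_k\in\cC$, commuting with $a$ and with
sum $1$, such that the spectrum of $aq_k$ in $q_k\cC q_k$ lies in $\overline{J_k}$.
\item Every unitary in $\cC$ equals $\exp(ix)$ for a self-adjoint $x\in\cC$ with
$\|x\|\le\pi$.
\item Let $e\in\cC$ be a projection and $F$ a closed interval, possibly
unbounded. There is a projection $e_F\le e$ in $\cC$, supported in $F$, such that
$e-e_F$ is supported in the closure of $\R\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lin's theorem, two commuting self-adjoint elements of $\cQ$ lift to commuting
self-adjoint matrices. Equivalently, normal elements lift to normal matrices. For
(1), lift $h$ and $a$ in this way and take spectral projections. For (2), let $u$
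be the unitary and lift $u(h+2)$ to normal matrices $N_n$. The moduli $|N_n|$
represent $h+2$, and the principal arguments of the $N_n$ represent a suitable
$x$. For (3), lift $e$ to projections, lift $he$ to self-adjoint matrices in the
corresponding corners, and take their spectral projections for $F$ in those
corners.
\end{proof}

\section{The Signature and Polar Pictures of the Obstruction}

\begin{defin}
An element $b\in\cC$ is \emph{polar} if for every $\lambda\in\C$ there is a
unitary $u\in\cC$ such that $b-\lambda=u|b-\lambda|$.
\end{defin}

\begin{propo}\label{polar}
Suppose that $h$ and $b\in\cC$ are represented by contractions $H_n=H_n^*$ and
$B_n$, and that $\lim_{\cU}\omega(H_n,B_n)=0$. Then $b$ is polar.
\end{propo}

\begin{proof}
Fix $\lambda$ and $\tau>0$. Write $d=b-\lambda=v|d|$ with $v$ unitary in $\cQ$,
and put $h'=v^*hv$. Since $d$ and $|d|$ commute with $h$, we have $h'|d|=h|d|$.
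Lemma~\ref{basic}(1) gives a projection $e\in\cC$, commuting with $|d|$, such that
$|d|e\le\tau e$ and $|d|(1-e)\ge\tau(1-e)$. Then $(h'-h)(1-e)=0$, and so
$h'=eh'e+h(1-e)$. Conjugation by $1\oplus v$ turns $L_{t,\lambda}(h,b)$ into
\[
\mat{h-t}{|d|}{|d|}{t-h'},
\]
which commutes with $e\oplus e$.

Lift $e$ to projections of rank $r_n$. In the corresponding corners lift $he$,
$eh'e$, $h(1-e)$ and $|d|(1-e)$ to self-adjoint matrices $X_n$, $Y_n$, $Z_n$ and
$W_n\ge\tau$. Up to unitary equivalence, and up to an error that tends to zero
along $\cU$ uniformly in $t$, the matrix $L_{t,\lambda}(H_n,B_n)$ is a direct sum
$L_0\oplus L_1$ with
\[
\|L_0-(X_n-t)\oplus(t-Y_n)\|\le\tau,\qquad L_1=\mat{Z_n-t}{W_n}{W_n}{t-Z_n}.
\]
The matrix $L_1$ anticommutes with $\sm01{-1}0$, and
$L_1^2\ge\tau^2-\|[Z_n,W_n]\|$. So, for all $n$ in a member of $\cU$ and for all
$t$, exactly $m(n)-r_n$ of its eigenvalues lie above $\tau/2$, and as many lie
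below $-\tau/2$. By the hypothesis on $\omega$ we may also assume that
$L_0\oplus L_1$ has at most $m(n)$ eigenvalues in each of these two ranges.
Weyl's inequality now shows that $(X_n-t)\oplus(t-Y_n)$ has at most $r_n$
eigenvalues above $3\tau/2$ and at most $r_n$ below $-3\tau/2$.

Let $x_i$ and $y_i$ be the eigenvalues of $X_n$ and $Y_n$ in increasing order.
Suppose $x_i-y_i>3\tau$, and take $t=(x_i+y_i)/2$. Then the $r_n+1$ numbers
$x_j-t$ $(j\ge i)$ and $t-y_j$ $(j\le i)$ all exceed $3\tau/2$, which is
impossible. The case $y_i-x_i>3\tau$ is excluded in the same way. Matching
eigenvectors gives a unitary $w$ of $e\cQ e$ with $\|h'w-wh\|\le3\tau$. The unitary
$u=v(w+1-e)$ satisfies
\[
\|[u,h]\|\le3\tau,\qquad \|u|d|-d\|\le2\tau .
\]
Finally, for each $n$ choose a unitary $U_n$ that minimizes
\[
\|[U_n,H_n]\|+\big\|U_n|B_n-\lambda|-(B_n-\lambda)\big\|.
\]
Since $\tau$ was arbitrary, the minimum tends to zero along $\cU$. Hence $(U_n)$
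represents the required unitary.
\end{proof}

\section{Diagonalization with a Controlled Summand}

Given projections $e_1,\dots,e_r\in\cC$, let $\widetilde\cQ$ be the corner of
$\M_{r+1}(\cQ)$ with unit $1\oplus e_1\oplus\dots\oplus e_r$. Let
$\tilde h=h\oplus he_1\oplus\dots\oplus he_r$, and let $\widetilde\cC$ be its
commutant in $\widetilde\cQ$. In this section we prove the following theorem.

\begin{thm}\label{summand}
For each $\gamma\in(0,1)$ there is a constant $\kappa_0(\gamma)$ with the
following property. If $b\in\cC$ is a polar contraction, then there are
projections $e_1,\dots,e_r\in\cC$ and scalars $z_j$ with $|z_j|\le2$ such that
\[
\|(b-z_j)e_j\|\le\gamma\qquad(1\le j\le r),
\]
and such that $\tilde b=b\oplus z_1e_1\oplus\dots\oplus z_re_r$ satisfies
\[
\|\tilde b-sys^{-1}\|\le\gamma,\qquad\|s\|\,\|s^{-1}\|\le\kappa_0(\gamma)
\]
for some invertible $s\in\widetilde\cC$ and some normal $y\in\widetilde\cC$ with
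finite spectrum.
\end{thm}

For $0<\eta\le1$ with $2/\eta$ an integer, tile $[-2,2]^2\subseteq\C$ by squares
of side $\eta$. Let $\Gamma_\eta$ be the union of their boundaries. The first lemma
shows that it is enough to move the spectrum off $\Gamma_\eta$. It is important
that the error $9\eta$ does not depend on $M$. The weight $w$ in the proof is the
one from Rota's similarity theorem \cite{Rota}.

\begin{lemma}\label{grid}
Let $x\in\cC$ and $M\ge1$. Suppose that $\|x\|<2$ and that
$\|(x-\lambda)^{-1}\|\le M$ for all $\lambda\in\Gamma_\eta$. Then
$\|x-sys^{-1}\|\le9\eta$ for some normal $y\in\cC$ with finite spectrum and some
invertible $s\in\cC$, where $\|s\|\,\|s^{-1}\|$ is bounded in terms of $\eta$
and $M$.
\end{lemma}

\begin{proof}
Enumerate the squares. Let $\zeta_i$ be the center of the $i$th square, and let
$E_i\in\cC$ be the Riesz idempotent of $x$ for that square. Let $P_i$ be the range
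projection of $E_1+\dots+E_i$, and put $p_i=P_i-P_{i-1}$. Both $x$ and $E_i$ are
upper triangular with respect to $p_1,p_2,\dots$, and $p_iE_ip_i=p_i$. Hence
$T=p_i(x-\zeta_i)p_i$ satisfies
\[
\|T^n\|=\|p_i(x-\zeta_i)^nE_ip_i\|\le M\eta^n,
\]
by integration around the square. In $p_i\cC p_i$ put
\[
w=\Big(\sum_{n\ge0}(2\eta)^{-2n}T^{*n}T^n\Big)^{1/2}.
\]
Then $p_i\le w\le2Mp_i$ and $T^*w^2T\le4\eta^2w^2$, so $\|wTw^{-1}\|\le2\eta$. By
Lemma~\ref{basic}(1) there are projections $q_k\in\cC$, for $0\le k\le\log_2(2M)$,
that commute with $w$, have sum $p_i$, and are such that $w_0=\sum2^kq_k$
satisfies $w_0\le w\le2w_0$. Thus $\|w_0Tw_0^{-1}\|\le4\eta$.

Let $T_l=\sum_kq_{k+l}Tq_k$ be the $l$th block diagonal of $T$. The $l$th block
diagonal of $w_0Tw_0^{-1}$ is $2^lT_l$, so $\|T_l\|\le2^{-l}\cdot4\eta$. Deleting
$\sum_{l\ge0}T_l$, which has norm at most $8\eta$, makes $T$ strictly upper
triangular.

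Do this for every $i$. The changes occur in orthogonal corners, so $x$ moves by
at most $8\eta$. The result is block upper triangular with scalar diagonal blocks,
and the number $\Lambda$ of blocks is bounded in terms of $\eta$ and $M$. Add
$l\eta/(2\Lambda)$ to the $l$th scalar, so that the scalars become
$\eta/(2\Lambda)$-separated. The new element $x'$ is within $9\eta$ of $x$, and it
is annihilated by the polynomial having these scalars as simple roots. Its
spectral idempotents $F_l$ are Lagrange polynomials in $x'$, so they are bounded
in terms of $\eta$ and $M$. The element $a=\sum F_l^*F_l$ satisfies
$a\ge1/\Lambda$ and $aF_l=F_l^*a$. We may therefore take $s=a^{-1/2}$ and
$y=s^{-1}x's$.
\end{proof}

Now let $b$ be polar and let $\theta>0$. For each $\mu\in\C$ write
$b-\mu=u_\mu|b-\mu|$ with $u_\mu\in\cC$ unitary. Use Lemma~\ref{basic}(1) to cut
$|b-\mu|$ at the level $10\theta$, and let $e_\mu$ be the lower projection. Put
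\[
k_\mu=u_\mu(10\theta-|b-\mu|)e_\mu .
\]
Then $\|k_\mu\|\le10\theta$ and $\|(b-\mu+k_\mu)^{-1}\|\le1/(10\theta)$. The next
lemma connects the choices made at neighboring points.

\begin{lemma}\label{chain}
Let $|\mu-\nu|=\theta$ and $R=2002$. There are elements $k_i\in\cC$ and
projections $e_i\in\cC$, for $0\le i\le R$, with $(k_0,e_0)=(k_\mu,e_\mu)$ and
$(k_R,e_R)=(k_\nu,e_\nu)$, such that
\begin{gather*}
k_i=k_ie_i,\qquad\|k_i\|\le450\theta,\qquad\|k_{i+1}-k_i\|\le\theta,\\
\|(b-\mu)e_i\|\le220\theta,\qquad\|(b-\mu+k_i)^{-1}\|\le1/(8\theta).
\end{gather*}
\end{lemma}

\begin{proof}
Put $d=b-\mu$ and $u=u_\mu$. Cut $|d|$ at the level $220\theta$, let $e$ be the
lower projection, and put $f=ueu^*$. Let $\alpha\in\{\mu,\nu\}$ and
$f_\alpha=u_\alpha e_\alpha u_\alpha^*$. Both $\|de_\alpha\|$ and $\|f_\alpha d\|$
are at most $11\theta$. Hence $\|(1-e)e_\alpha\|$ and $\|f_\alpha(1-f)\|$ are at
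most $1/20$. Since $k_\alpha=f_\alpha k_\alpha e_\alpha$, we get
\[
\|k_\alpha-fk_\alpha e\|\le\theta .
\]
The inverse of $d+k_\alpha$ has norm at most $1/(9\theta)$, so that of
$d+fk_\alpha e$ has norm at most $1/(8\theta)$. Moreover,
\[
d+fk_\alpha e=u\big(|d|(1-e)+g\big),\qquad g=|d|e+eu^*k_\alpha e\in e\cC e .
\]
Thus $g$ is invertible in $e\cC e$, and $8\theta e\le|g|\le230\theta e$. By
Lemma~\ref{basic}(2) we can write $g=\exp(ix)|g|$ in $e\cC e$, with $x=x^*$ and
$\|x\|\le\pi$. For $0\le\tau\le1$ put
\[
g_\tau=\exp(i\tau x)\big(\tau|g|+8(1-\tau)\theta e\big),\qquad
k_\alpha(\tau)=u(g_\tau-|d|e).
\]
This path has Lipschitz constant less than $1000\theta$. Together with the
projection $e$, each of its points satisfies the required bounds. We have
$k_\alpha(1)=fk_\alpha e$, and $k_\alpha(0)$ does not depend on $\alpha$. Sample
the two paths at the multiples of $1/1000$, join them at $\tau=0$, and put
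$k_\mu$ and $k_\nu$ at the ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summand}]
Choose $\eta\le\gamma/18$, and let $|\Gamma|$ be the length of
$\Gamma=\Gamma_\eta$. Then choose $\theta$, with $\eta/\theta$ an integer, so that
\[
222\theta\le\gamma/2,\qquad225\,\theta|\Gamma|\le\gamma^2/4 .
\]
Divide $\Gamma$ into segments of length $\theta$, and divide each of these into
$R$ pieces of length $\ell=\theta/R$. There are at most $|\Gamma|/\ell$ division
points $\lambda_i$. Lemma~\ref{chain} attaches to each of them an element $k_i$
and a projection $e_i$, and $\|(b-\lambda_i)e_i\|\le221\theta$. Let
$\phi_i(z)=\max(0,1-|z-\lambda_i|/\ell)$. On $\Gamma$, the function
$\sum\phi_i(\lambda)k_i$ interpolates the $k_i$ linearly. Therefore
\begin{equation}\label{interp}
\Big\|\Big(b-\lambda+\sum_i\phi_i(\lambda)k_i\Big)^{-1}\Big\|\le\frac1{6\theta}
\qquad(\lambda\in\Gamma).
\end{equation}

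We replace the $\phi_i$ by rational functions, as in the Hartogs--Rosenthal
theorem, while keeping track of the residues. The Cauchy--Pompeiu formula reads
\[
\phi_i(\lambda)=\frac1\pi\int\frac{\bar\partial\phi_i(z)}{\lambda-z}\,dA(z).
\]
The measure $\pi^{-1}\bar\partial\phi_i\,dA$ has bounded density, lives within
distance $\ell$ of $\lambda_i$, and has total variation $\ell/2$. Deleting a thin
neighborhood of $\Gamma$ changes the integral by an arbitrarily small amount,
uniformly in $\lambda$, because that neighborhood has small area. The rest of the
integral is a uniform limit on $\Gamma$ of Riemann sums.

Collect these sums for all $i$. Index the poles by $j=1,\dots,r$, and now write
$k_j$ and $e_j$ for the data of the point from which the $j$th pole came. We
obtain scalars $c_j\ne0$ and $z_j\notin\Gamma$, depending only on $\eta$ and
$\theta$, such that
\[
\sum_j|c_j|\le|\Gamma|/2,\qquad\|(b-z_j)e_j\|\le222\theta\le\gamma/2,
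\]
and such that $\sum_jc_jk_j/(\lambda-z_j)$ is within $\theta$ of the sum in
\eqref{interp} for all $\lambda\in\Gamma$. Discard the terms with $e_j=0$, for
which $k_j=0$. The remaining poles satisfy $|z_j|\le1+\gamma/2$.

Put $a_j=(450\theta|c_j|)^{1/2}$. Let $\alpha$ be the row $(c_jk_j/a_j)_j$, let
$\beta$ be the column $(a_je_j)_j$, and let $N=\bigoplus z_je_j$. Set
\[
x=\mat b\alpha\beta N\in\widetilde\cC .
\]
Both $\|\alpha\|^2$ and $\|\beta\|^2$ are at most $\sum a_j^2\le\gamma^2/4$. Hence
$\|x-\tilde b\|\le\gamma/2$ and $\|x\|<2$. For $\lambda\in\Gamma$, the Schur
complement of $N-\lambda$ in $x-\lambda$ is
\[
b-\lambda+\sum_j\frac{c_jk_j}{\lambda-z_j}.
\]
By \eqref{interp} it is invertible, with inverse of norm at most $1/(5\theta)$.
So the resolvent of $x$ is bounded on $\Gamma$ by a constant depending only on
$\gamma$. Now apply Lemma~\ref{grid} in $\widetilde\cC$.
\end{proof}

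\section{Removing the Summand}

We next show that a polar element can be cut by an idempotent over any interval.
The size of the perturbation and the norm of the idempotent do not depend on the
length of the interval.

\begin{thm}\label{cut}
For each $\varepsilon\in(0,1)$ there is a constant $\kappa_1(\varepsilon)$ with
the following property. Let $b\in\cC$ be a polar contraction, and let $F$ be a
compact interval of positive length. Then there are $b'\in\cQ$, an idempotent
$\Pi\in\cQ$, and a continuous $g\colon\R\to[0,1]$, equal to $1$ to the left of $F$
and to $0$ to the right of $F$, such that
\begin{enumerate}
\item $[\Pi,b']=0$;
\item $\|b'-b\|\le\varepsilon$ and $\|\Pi\|\le\kappa_1(\varepsilon)$;
\item $b'-b$ and $\Pi-g(h)$ are supported in $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma=\varepsilon/9$, and apply Theorem~\ref{summand} with $\gamma=\sigma^2$.

\emph{Step 1: choosing where to cut.}
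Take $r+1$ disjoint closed subintervals of $F$, each of positive length. For
$j=1,\dots,r$ in turn, let $I_j$ be an interval $I$, among those not yet chosen,
for which the projection $(e_j)_I$ of Lemma~\ref{basic}(3) is largest in the
Murray--von Neumann order of $\cQ$. Let $I_0$ be the interval left over, and put
$q_j=(e_j)_{I_0}$. Since $I_0$ was available at every stage, there are
$x_j\in\cQ$ with
\[
x_j^*x_j=q_j,\qquad x_jx_j^*\le(e_j)_{I_j}.
\]

\emph{Step 2: cutting in the presence of the summand.}
Let $t$ be the midpoint of $I_0$. Choose a continuous $\chi\colon\R\to[0,1]$ that
vanishes off $I_0$ and has $\chi(t)=1$. Choose a continuous $g\colon\R\to[0,1]$
that equals $1$ to the left of $I_0$ and $0$ to the right of $I_0$. Put
\[
q=1\oplus q_1\oplus\dots\oplus q_r,\qquad\bar g=g(h)\oplus0,\qquad
k=\chi(\tilde h)(sys^{-1}-\tilde b).
\]
Let $\cJ$ be the algebra of elements of $q\widetilde\cQ q$ supported in $I_0$.
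Functions of $\tilde h$ are central in $\widetilde\cC$, and
$\chi(\tilde h)(1-q)=0$. Hence $k\in\cJ$, and $\|k\|\le\gamma$.

Apply Lemma~\ref{basic}(3), with the interval $(-\infty,t]$, to each spectral
projection of $y$. The sum of the results is a projection $p\in\widetilde\cC$ that
commutes with $y$. The idempotent $\pi=sps^{-1}$ commutes with $sys^{-1}$ and has
norm at most $\kappa_0(\gamma)$. For continuous $f$ with $f(t)=0$ it satisfies
\begin{equation}\label{half}
\pi f(\tilde h)=f(\tilde h)\pi=(1_{(-\infty,t]}f)(\tilde h).
\end{equation}
The right side is central. Taking $f=1-\chi$, we see that $\pi$ commutes with
every element of $(1-\chi(\tilde h))\widetilde\cC$. In particular, it commutes with
$1-q$ and with $sys^{-1}-(\tilde b+k)$. Since $q$ commutes with $\tilde b$ and $k$,
\begin{equation}\label{model}
(\pi q)^2=\pi q,\qquad[\pi q,\tilde b+k]=0 .
\end{equation}
If $f$ vanishes on $I_0$, then \eqref{half} gives
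$f(\tilde h)\pi q=(fg)(h)\oplus0$. Therefore $a_0=\pi q-\bar g$ belongs to $\cJ$.

\emph{Step 3: finding the summand inside $b$.}
Write $b-z_j=u_j|b-z_j|$ with $u_j\in\cC$ unitary. Put $y_j=u_jx_jw_j$, where the
unitary $w_j$ of $q_j\cQ q_j$ is chosen so that $y_j^*x_j\ge0$. Then
\[
y_j^*y_j=q_j,\qquad\|y_j^*(b-z_j)\|=\|(b-z_j)x_j\|\le\gamma,
\]
and $f(h)x_j=f(h)y_j=0$ whenever $f$ vanishes on $I_j$. Put
$\xi_j=x_j+\sigma y_j$. Since $y_j^*\xi_j\ge\sigma q_j$, we can define
$\psi_j=(y_j^*\xi_j)^{-1}y_j^*$, with the inverse taken in $q_j\cQ q_j$. We have
\[
q_j\le\xi_j^*\xi_j\le4q_j,\qquad\|\psi_j\|\le1/\sigma,\qquad
\psi_i\xi_j=\delta_{ij}q_j .
\]
Let $P_j$ be the range projection of $\xi_j$, so that
$\|(b-z_j)P_j\|\le\gamma+3\sigma$. Put
\[
b_1=b-\sum_{j=1}^r\Big((b-z_j)P_j+y_jy_j^*(b-z_j)(1-P_j)\Big).
\]
The $j$th term is supported in $I_j$. It follows that
\[
\|b_1-b\|\le2\gamma+3\sigma,\qquad b_1\xi_j=z_j\xi_j,\qquad\psi_jb_1=z_j\psi_j .
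\]
Hence $E=\sum\xi_j\psi_j$ is an idempotent, of norm at most $2/\sigma$, that
commutes with $b_1$. Since $g$ is constant on each of $I_1,\dots,I_r$, the element
$g(h)$ commutes with $E$ and with $b_1$. So $G=g(h)(1-E)$ commutes with $b_1$.

\emph{Step 4: transferring the cut.}
Let $X$ be the row $(1,\xi_1,\dots,\xi_r)$, and let $Y$ be the column with entries
$1,\psi_1,\dots,\psi_r$. Define $\Phi\colon\cJ\to\cQ$ by $\Phi(a)=XaY$. Every
$\Phi(a)$ is supported in $F$. Disjointness of the $I_j$ gives $\|X\|^2\le5$ and
$\|Y\|^2\le1+\sigma^{-2}$, so $\|\Phi\|\le4/\sigma$.

Index the entries of $a\in\cJ$ by $0,\dots,r$. Since $I_0$ is disjoint from the
other intervals, we have
\[
a_{i0}\xi_j=0,\qquad\psi_ja_{0i}=0,\qquad a_{i0}(b_1-b)=0,\qquad(b_1-b)a_{0i}=0
\]
for $i\ge0$ and $j\ge1$. These relations and those of Step~3 show that, for
$a,a'\in\cJ$,
\begin{gather*}
\Phi(a)\Phi(a')=\Phi(aa'),\qquad
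b_1\Phi(a)=\Phi(\tilde ba),\qquad\Phi(a)b_1=\Phi(a\tilde b),\\
G\Phi(a)=\Phi(\bar ga),\qquad\Phi(a)G=\Phi(a\bar g).
\end{gather*}
Also $G^2-G=(g^2-g)(h)=\Phi(\bar g^2-\bar g)$, because $g^2-g$ vanishes off $I_0$.
Set
\[
b'=b_1+\Phi(k),\qquad\Pi=G+\Phi(a_0).
\]
Using \eqref{model} and $[\bar g,\tilde b]=0$, we obtain
\[
\Pi^2-\Pi=\Phi\big((\pi q)^2-\pi q\big)=0,\qquad
[\Pi,b']=\Phi\big([\pi q,\tilde b+k]\big)=0 .
\]
Property (3) holds by construction. Finally,
\[
\|b'-b\|\le2\gamma+3\sigma+\frac{4\gamma}\sigma\le\varepsilon,\qquad
\|\Pi\|\le1+\frac2\sigma+\frac4\sigma\big(\kappa_0(\gamma)+1\big).\qedhere
\]
\end{proof}

\begin{corol}\label{manycuts}
Let $b\in\cC$ be a polar contraction, let $\varepsilon\in(0,1)$, and let $N\ge1$.
There are $b'\in\cQ$, an invertible $s\in\cQ$, and a self-adjoint $h_0\in\cQ$ with
finite spectrum, such that $h_0$ commutes with $s^{-1}b's$ and
\begin{gather*}
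\|b'-b\|\le\varepsilon,\qquad\|s^{\pm1}\|\le1+\kappa_1(\varepsilon),\\
\|h-h_0\|\le4/N,\qquad\|[s,h]\|\le2\kappa_1(\varepsilon)/N .
\end{gather*}
\end{corol}

\begin{proof}
Divide $[-1,1]$ into $N$ equal intervals, and choose a closed interval $F_i$ of
positive length in the interior of the $i$th. Theorem~\ref{cut} gives $b_i'$,
$\Pi_i$ and $g_i$. Put $b'=b+\sum(b_i'-b)$. The supports are disjoint, so
$\|b'-b\|\le\varepsilon$. For $j\ne i$, the idempotent $\Pi_i$ commutes with
everything supported in $F_j$. Hence it commutes with $b'$.

Let $P_i\in C^*(1,\Pi_i)$ be the range projection of $\Pi_i$, and put
\[
\nu_i=\Pi_i-P_i=P_i\Pi_i(1-P_i)=P_i(\Pi_i-\Pi_i^*)(1-P_i).
\]
The elements supported in $F_i$ form an ideal in the $C^*$-algebra that they
generate together with $1$ and $h$. This ideal contains $\Pi_i-\Pi_i^*$, so
$\nu_i$ and $P_i-g_i(h)$ are supported in $F_i$. In particular, the $P_i$ commute
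with each other. We also have $\nu_i^2=0$ and
$\|\nu_i\|\le\kappa_1(\varepsilon)$.

The element $s=1-\sum\nu_i$ has inverse $1+\sum\nu_i$, and $sP_is^{-1}=\Pi_i$.
Therefore $h_0=1-\frac2N\sum P_i$ commutes with $s^{-1}b's$. The function
$1-\frac2N\sum g_i$ is within $2/N$ of the identity on $[-1,1]$, and
$\|\sum(P_i-g_i(h))\|\le1$. This gives the bound on $h-h_0$. The bound on $[s,h]$
holds because $[\nu_i,h]$ is supported in $F_i$ and has norm at most
$2\|\nu_i\|/N$.
\end{proof}

\section{Almost commuting matrices}

We can now return to matrices. The first theorem identifies the property that
$\omega$ detects.

\begin{thm}\label{char}
Let $H_n=H_n^*$ and $B_n$ be contractions in $\M_{m(n)}(\C)$ with
$\|[H_n,B_n]\|\to0$. The following are equivalent.
\begin{enumerate}
\item $\omega(H_n,B_n)\to0$.
\item For every $\varepsilon>0$ there are self-adjoint matrices $K_n$, matrices
$C_n$ commuting with $K_n$, and invertible matrices $S_n$ with
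$\sup_n\|S_n^{\pm1}\|<\infty$, such that
\[
\|K_n-H_n\|\to0,\quad\|[S_n,H_n]\|\to0,\quad
\limsup_n\|B_n-S_nC_nS_n^{-1}\|\le\varepsilon .
\]
\end{enumerate}
The bound on $\|S_n^{\pm1}\|$ can be chosen to depend only on $\varepsilon$.
\end{thm}

\begin{proof}
Assume (1). Let $\varepsilon<1$, and put $\kappa=2+\kappa_1(\varepsilon/2)$. For
$\tau>0$, let $A_\tau$ be the set of $n$ for which there are a self-adjoint $K_n$,
a matrix $C_n$ commuting with it, and an invertible $S_n$ with
\[
\|S_n^{\pm1}\|\le\kappa,\quad\|K_n-H_n\|\le\tau,\quad\|[S_n,H_n]\|\le\tau,\quad
\|B_n-S_nC_nS_n^{-1}\|\le\varepsilon .
\]
Take any free ultrafilter $\cU$. By Proposition~\ref{polar} we may apply
Corollary~\ref{manycuts}, with $\varepsilon/2$ and a large $N$. Lift the spectral
projections of $h_0$ to orthogonal projections with sum $1$. Lift $s^{-1}b's$ to
matrices that are block diagonal with respect to them, and lift $s$. This shows
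that $A_\tau\in\cU$. A set that belongs to every free ultrafilter is cofinite.
Letting $\tau$ tend to zero slowly with $n$ gives (2).

Assume (2), with $\|S_n^{\pm1}\|\le\kappa$. The matrix $C_n-\lambda$ lies in the
commutant of $K_n$, which is a finite-dimensional $C^*$-algebra. So it is within
$\varepsilon/\kappa^2$ of an element of that commutant whose inverse has norm at
most $\kappa^2/\varepsilon$. Conjugating by $S_n$ gives a matrix
$D=D_{n,\lambda}$ with
\[
\|D-(B_n-\lambda)\|\le2\varepsilon+o(1),\qquad
\|D^{-1}\|\le\kappa^4/\varepsilon,\qquad\|[D,H_n]\|=o(1),
\]
uniformly in $\lambda$. Now
$L_{t,0}(H_n,D)^2\ge\varepsilon^2\kappa^{-8}-\|[D,H_n]\|$. Thus, for large $n$,
the matrix $L_{t,0}(H_n,D)$ is invertible for all $t$. Letting $t\to\infty$ shows
that its signature is zero. Weyl's inequality gives
$\limsup\omega(H_n,B_n)\le2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

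Our main theorem follows.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds for
all $n$. If $H$ and $B$ are contractions in $\M_n(\C)$, with $H$ self-adjoint, and
\[
\|[H,B]\|\le\delta,\qquad\omega(H,B)\le\delta,
\]
then there are commuting $A',B'\in\M_n(\C)$ with $\|A'-H\|\le\varepsilon$ and
$\|B'-B\|\le\varepsilon$. The matrix $A'$ can be chosen diagonalizable with real
eigenvalues.
\end{thm}

\begin{proof}
Otherwise there is an $\varepsilon$ and a sequence of counterexamples $(H_n,B_n)$
with $\delta=1/n$. Apply Theorem~\ref{char} with $\varepsilon/2$. For large $n$,
the matrices $A'=S_nK_nS_n^{-1}$ and $B'=S_nC_nS_n^{-1}$ give a contradiction.
\end{proof}

For the opposite direction, let $\Delta(H,B)$ be the minimum of
$\max(\|A'-H\|,\|B'-B\|)$ over all commuting pairs $(A',B')$. Let $\varrho(H,B)$ be
the largest rank of $[1_{(-\infty,t]}(H),B]$ for $t\in\R$. The next proposition
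combines Choi's argument \cite{Choi} with that of Kahan \cite{Kah}.

\begin{propo}\label{lower}
For $H=H^*$ and $B$ in $\M_n(\C)$,
\[
\omega(H,B)\le4\Delta(H,B)\,\min\big(\varrho(H,B),\ \lceil\log_2n\rceil+2\big).
\]
\end{propo}

\begin{proof}
Let $(A',B')$ attain $\Delta=\Delta(H,B)$. Put $L=L_{t,\lambda}(H,B)$ and
\[
L'=\mat{A'-t}{(B-\lambda)^*}{B'-\lambda}{t-A'},
\]
so that $\|L-L'\|\le2\Delta$. The two lower blocks commute, and hence
\[
\det(L'-z)=\det\big(z^2-(A'-t)^2-(B-\lambda)^*(B'-\lambda)\big).
\]
This is even in $z$. So $L'$ has at most $n$ eigenvalues in each of the open left
and right half-planes.

In a Schur basis write $L'=\Lambda+T$, with $\Lambda$ diagonal and $T$ strictly
upper triangular. Then $T$ is $2i$ times the strictly upper triangular part of
$\operatorname{Im}L'$, and $\|\operatorname{Im}L'\|\le2\Delta$. Splitting the upper
triangle dyadically gives $\|T\|\le4\Delta\lceil\log_22n\rceil$. Hence
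$\|L-\operatorname{Re}\Lambda\|\le4\Delta(\lceil\log_2n\rceil+2)$, and the
logarithmic bound follows from Weyl's inequality.

For the other bound put $\varrho=\varrho(H,B)$, and suppose that $L$ has $n+1$
eigenvalues above some $w>0$. The case of negative eigenvalues is the same. We may
assume that $t$ is not an eigenvalue of $H$. Delete the two off-diagonal blocks of
$B$ with respect to $1_{(-\infty,t]}(H)$. This turns $L$ into a direct sum of two
matrices $\sm X{D^*}D{-X}$ with $X$ definite, and these are invertible with
signature zero. The part deleted from $L$ has at most $\varrho$ positive
eigenvalues, so $L$ has at most $n+\varrho$.

Thus $\varrho\ge1$, and at most $\varrho-1$ eigenvalues of $L$ lie in $(0,w]$. Some
$c\in(0,w)$ is then at distance at least $w/(2\varrho)$ from the spectrum of $L$.
If $2\Delta<w/(2\varrho)$, no eigenvalue crosses the line $\operatorname{Re}z=c$
along the segment from $L$ to $L'$. Then $L'$ has $n+1$ eigenvalues in the right
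half-plane, which is impossible. So $w\le4\Delta\varrho$.
\end{proof}

If $H$ is diagonal with increasing entries and $B_{ij}=0$ for $|i-j|>k$, then
$\varrho(H,B)\le2k$. The examples of Davidson and Choi are of this kind, as are
finite-range Hamiltonians on a chain paired with the position operator. For such
pairs, Theorem~\ref{main} and Proposition~\ref{lower} give a complete answer.

\begin{corol}\label{band}
Let $H_n=H_n^*$ and $B_n$ be contractions with $\sup_n\varrho(H_n,B_n)<\infty$.
Then $\Delta(H_n,B_n)\to0$ if and only if $\|[H_n,B_n]\|\to0$ and
$\omega(H_n,B_n)\to0$.\qed
\end{corol}

\section{Application: symmetric and self-dual matrices}

The vanishing of the obstruction on the two-sphere for real symmetric matrices,
noted in \cite{BLR}, has a counterpart that needs no normality.

\begin{lemma}\label{transpose}
If $(H,B)$ is unitarily equivalent to $(H^{\mathrm T},B^{\mathrm T})$, then
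$\omega(H,B)=0$.
\end{lemma}

\begin{proof}
With $J=\sm01{-1}0$ we have
$JL_{t,\lambda}(H,B)^{\mathrm T}J^{-1}=-L_{t,\lambda}(H^{\mathrm T},B^{\mathrm T})$.
So the spectrum of $L_{t,\lambda}(H,B)$, counted with multiplicity, is symmetric
about zero.
\end{proof}

Recall that the dual of a matrix $X$ of even size is $X^\sharp=JX^{\mathrm T}J^{-1}$.

\begin{corol}\label{symm}
For every $\varepsilon>0$ there is a $\delta>0$, independent of the dimension,
such that contractions $H=H^*$ and $B$ with $\|[H,B]\|\le\delta$ have the
following properties.
\begin{enumerate}
\item If $H$ is real and $B^{\mathrm T}=B$, then $\Delta(H,B)\le\varepsilon$.
\item If $H^\sharp=H$ and $B^\sharp=B$, then $\Delta(H,B)\le\varepsilon$.
\item In all cases,
$\Delta(H\oplus H^{\mathrm T},B\oplus B^{\mathrm T})\le\varepsilon$.
\end{enumerate}
\end{corol}

\begin{proof}
Combine Lemma~\ref{transpose} with Theorem~\ref{main}.
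\end{proof}

Writing $B=X+iY$, part (1) concerns three real symmetric matrices, the first of
which almost commutes with the other two. Nothing is assumed about $[X,Y]$. We do
not claim that the approximants are symmetric or self-adjoint, so this is a
different statement from the one that defines the Halmos number in \cite{BLR}.

\section{Two examples}

\begin{examp}
The matrix $A'$ in Theorem~\ref{main} cannot be required to be self-adjoint. Let
$D_n=\operatorname{diag}(j/n)_{j=1}^n$, and let $V_n$ be the truncated forward
shift. The matrix $L_{1/2,0}(D_n,V_n)$ is a direct sum of the scalars $1/2$ and
$1/2-1/n$ and of $n-1$ blocks of size two. Each block has an eigenvalue that is at
least $1-1/(2n)$. Hence $\omega(D_n,V_n)\ge1/2-1/n$. By Proposition~\ref{lower},
the pairs $(1_3\otimes D_n,1_3\otimes V_n)$ stay away from the commuting pairs.
Put
\[
H_n=1_3\otimes D_n,\qquad
B_n=\frac12\begin{pmatrix}0&1&V_n\\0&0&1\\0&0&0\end{pmatrix}.
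\]
Then $B_n=S_nC_nS_n^{-1}$, where $S_n=1+e_{12}\otimes V_n$ and
$C_n=\frac12(e_{12}+e_{23})\otimes1$. So $\omega(H_n,B_n)\to0$ by
Theorem~\ref{char}.

On the other hand, $4B_n^2=e_{13}\otimes1$. From this and the corners of $B_n$ we
obtain all the matrix units, and then $1_3\otimes V_n$, as fixed $*$-polynomials in
$B_n$. A self-adjoint $A'$ that commutes with $B'$ commutes with every
$*$-polynomial in $B'$. Such approximants for $(H_n,B_n)$ would therefore give
commuting approximants for $(1_3\otimes D_n,1_3\otimes V_n)$, which do not exist.
\end{examp}

\begin{examp}
The bound on $\varrho$ in Corollary~\ref{band} cannot be dropped. Since triangular
truncation is unbounded, for each $\varepsilon>0$ there is a self-adjoint
contraction $X$, with $1$ as an eigenvalue, within $\varepsilon$ of a nilpotent
matrix $Z$ (see \cite{Kah}). The Jordan form gives a matrix $G$ with $[G,Z]=Z$, so
that $q^GZq^{-G}=qZ$ for $q>0$. Let $q=\exp(-1/\sqrt k)$ and
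$D=\operatorname{diag}(1,q,\dots,q^k)$, and put
\[
H=D\otimes X,\quad B=V_{k+1}\otimes1,\qquad
A'=D\otimes Z,\quad B'=V_{k+1}\otimes q^G .
\]
Then $A'$ and $B'$ commute, so $\Delta(H,B)\le\varepsilon$ for large $k$.

Now diagonalize $X$. Each eigenvalue $x$ contributes to $L_{1/2,0}(H,B)$ the
scalars $q^kx-1/2$ and $1/2-x$. It also contributes $k$ blocks of size two, each
with an eigenvalue at most $-1+o(1)$ as $k\to\infty$. This gives $k+1$ eigenvalues
that are at most $-1/2+o(1)$, and one more when $x=1$. Hence
$\omega(H,B)\ge1/2-o(1)$.
\end{examp}

\end{document}
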